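\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Gr{{\rm Gr}}
\def\Sol{{\rm Sol}}
\def\spn{{\rm span}}
\def\im{{\rm im}\,}
\def\tS{{\tilde S}}
\def\tGamma{{\tilde \Gamma}}
\def\F{{\mathcal F}}
\def\cR{{\mathcal R}}
\def\T{{\mathcal T}}
\def\one{{\mathbf 1}}
\newcommand{\defn}[1]{{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Cactus networks and the response matrices of electrical networks on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the universal response matrices of finite electrical networks on any compact surface with boundary. They are the symmetric matrices, invariant under deck transformations, which have nonnegative circular minors and have finite sum and finite rank across every cut. For the disk this is a theorem of Curtis--Ingerman--Morrow \cite{CIM} and Colin de Verdi\`ere--Gitler--Vertigan \cite{CGV}. For the cylinder it answers a question left open by Lam and Pylyavskyy \cite{LPa}. The proof uses Lam's realization of cactus networks as a compact subset of a Grassmannian to cut an infinite matrix into fundamental domains.
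\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Electrical networks on surfaces}
Fix a compact connected surface $S$ with boundary, orientable or not, and $n\geq 1$ points of $\partial S$, called \defn{nodes}. An \defn{electrical network} on $S$ is a finite graph $\Gamma$ embedded in $S$, with a positive conductance on each edge. The nodes are vertices of $\Gamma$, they are its only points on $\partial S$, and each component of $\Gamma$ contains one of them. Loops and multiple edges are allowed.

When $S$ is a disk, the response matrices of such networks are described by the signs of their circular minors \cite{CIM,CGV}. Lam and Pylyavskyy \cite{LPa} posed the problem of extending this theory to other surfaces, and for the cylinder they proposed to make the measurements on the universal cover $\tS$. Lift $\Gamma$ to $\tS$, hold one lifted node $x$ at voltage $1$, and ground all the others. Let $\lambda_\Gamma(x,y)$ be the current leaving through the lifted node $y\neq x$. The infinite array $\lambda_\Gamma$ is the \defn{universal response matrix} of $\Gamma$.

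It is shown in \cite{LPa} that on the cylinder $\lambda_\Gamma$ has nonnegative circular minors, and it is noted there that this condition is not sufficient. That paper conjectures cylindrical versions of four of the five main theorems about the disk. The remaining one, the description of the matrices which occur, is left open. We give this description for every $S$.

\subsection{The realizability theorem}
From now on the lifts of nodes are also called nodes, and $X\subset\partial \tS$ is the set of all of them. A \defn{gap} is a component of $\partial\tS\setminus X$. An orientation of $\tS$ puts the nodes and gaps in a cyclic order. For distinct gaps $p,q$, let $(p,q)$ be the set of nodes passed in going clockwise from $p$ to $q$. Let $\pi$ be the group of deck transformations.

\begin{theorem}\label{thm:main}
A real array $(\lambda(x,y))_{x\neq y\in X}$ is the universal response matrix of an electrical network on $S$ if and only if the following conditions hold.
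\begin{enumerate}
\item[(R1)] We have $\lambda(x,y)=\lambda(y,x)=\lambda(\gamma x,\gamma y)$ for all $\gamma\in\pi$.
\item[(R2)] We have $\det(\lambda(x_i,y_j))_{i,j=1}^k\geq 0$ whenever $x_1,\ldots,x_k,y_k,\ldots,y_1$ are distinct nodes in cyclic order.
\item[(R3)] For any distinct gaps $p,q$, the submatrix of $\lambda$ with rows $(p,q)$ and columns $(q,p)$ has finite rank, and its entries have finite sum.
\end{enumerate}
Suppose that $m$ disjoint arcs cut $S$ into a disk, and let $r_1,\ldots,r_m$ be the ranks in {\rm (R3)} across lifts of these arcs. Then the network can be chosen with at most $\binom{N}{2}$ edges, where $N=n+2(r_1+\cdots+r_m)$.
\end{theorem}

To our knowledge, no such description was known for any surface other than the disk. For the cylinder, (R3) is a rationality condition. Let $\gamma$ generate $\pi\simeq\Z$, and let $x_1,\ldots,x_n$ represent the orbits of nodes. Put $\Lambda(x,y)=-\lambda(x,y)$ for $x\neq y$ and $\Lambda(x,x)=\sum_y\lambda(x,y)$, and define
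$$
L_{ij}(z):=\sum_{k\in\Z}\Lambda(x_i,\gamma^kx_j)\,z^k.
$$

\begin{corollary}\label{cor:cylinder}
An $n\times n$ matrix $L(z)$ of real Laurent series comes from a network on the cylinder if and only if
\begin{enumerate}
\item it is the expansion on $|z|=1$ of a rational matrix with no poles on that circle,
\item $L(z)^T=L(z^{-1})$, and the rows of $L(1)$ sum to zero, and
\item the corresponding array $\lambda$ satisfies {\rm (R2)}.
\end{enumerate}
Among rational matrices of bounded degree, those which come from networks form a semialgebraic set.
\end{corollary}

Thus, once the degree is fixed, the infinitely many inequalities (R2) can be replaced by a finite condition.

\subsection{Cutting and gluing in the Grassmannian}
Our method comes from Lam's compactification of the space of circular planar networks \cite{Lam}. There, Temperley's trick puts the vertices and the faces of a network on an equal footing. A network with $n$ nodes becomes a subspace of $\R^{2n}$, the positroid of this subspace records the medial pairing, and every limit of such subspaces comes from a cactus network.

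We use these facts to cut up a matrix $\lambda$ for which no network is yet known. Tile $\tS$ by fundamental polygons. Shorting the nodes outside a large union $D$ of tiles gives a finite matrix, and hence a network in a disk. By (R3), only boundedly many medial strands of this network cross a given side of a tile. The voltages and dual voltages along that side form a basis, which we call a \defn{frame}, of a vector space determined by $\lambda$. The part of the network inside a tile lies in a fixed compact space of cactus networks.

Compactness alone produces an infinite network which need not be periodic. The main step is to choose the finite networks so that their frames converge as $D$ grows in an arbitrary manner (Proposition \ref{prop:converge}). The limiting frames are then $\pi$-invariant, and a single cactus network can be glued into every tile. The dictionary is as follows.
\begin{center}
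\begin{tabular}{|c|c|}
\hline
Network on $S$ & Matrix $\lambda$\\
\hline\hline
Harmonic functions and their conjugates & The space $H$\\
\hline
Number of strands across an arc & Twice the rank across the arc\\
\hline
Lifted medial strands & Routes in the tree of tiles\\
\hline
Vertices and faces along an arc & A limit of frames\\
\hline
Network in a fundamental polygon & A point of $\Gr(N+1,2N)$\\
\hline
\end{tabular}
\end{center}

For directed networks on the cylinder, an analogue of Corollary \ref{cor:cylinder} is due to Lam and Pylyavskyy \cite{LPb,LPc}, who build on the factorization of totally positive sequences in \cite{ASW}. Response matrices with a spectral parameter also appear in Kenyon's survey \cite{Ken}. We consider only the existence of a network with given $\lambda$, and not its uniqueness.

\section{Universal response matrices}
\subsection{Tiles and walls}\label{sec:tiles}
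For the disk, Theorem \ref{thm:main} is contained in Theorem \ref{thm:known} below, so we assume that $S$ is not a disk. Fix $m\geq 1$ disjoint arcs, with ends on $\partial S$ away from the nodes, which cut $S$ into a disk. Their lifts are the \defn{walls}, and the walls cut $\tS$ into \defn{tiles}. The tiles and walls are the vertices and edges of a tree. The free group $\pi$ acts simply transitively on the tiles, and freely on the walls.

A \defn{block} is a finite connected union of tiles. It is a closed disk. Its \defn{outer walls} are the walls on its boundary. We say that a statement holds \defn{for large $D$} if it holds for every block $D$ containing some given block. Limits over $D$ are taken in the same sense.

\subsection{Proof of the necessity part of Theorem \ref{thm:main}}\label{sec:necessity}
Let $\tGamma$ be the lift of a network $\Gamma$. Consider the random walk on $\tGamma$ which chooses edges in proportion to their conductances $c(e)$. It reaches a node almost surely, since its projection to the finite graph $\Gamma$ does. Hence a bounded function on $X$ has a unique bounded extension which is harmonic at all other vertices. This extension is the one used to define $\lambda_\Gamma$. Writing $c(v)$ for the total conductance at $v$, we get
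\begin{equation}\label{eq:walks}
\lambda_\Gamma(x,y)=\sum \frac{c(e_1)\cdots c(e_l)}{c(v_1)\cdots c(v_{l-1})},
\end{equation}
summed over walks $x,e_1,v_1,\ldots,v_{l-1},e_l,y$ in which no $v_i$ is a node. This proves (R1).

The edges of $\tGamma$ inside a block $D$ form a circular planar network. The random walk on it agrees with the walk on $\tGamma$ until it meets a vertex with a missing edge. So its response matrix converges entrywise to that of $\tGamma$, and (R2) follows from the case of the disk.

Finally, join gaps $p$ and $q$ by an arc in general position. It meets a finite set $E$ of edges of $\tGamma$, and every walk from $(p,q)$ to $(q,p)$ uses one of them. Splitting the walks in \eqref{eq:walks} at their first edge in $E$ writes the submatrix in (R3) as a sum of $2|E|$ matrices of rank at most one. In the term for an oriented edge $e=(v,w)$, the $(x,y)$ entry is at most $P_v(x)\,c(e)\,P_w(y)$, where $P_v$ is the distribution of the first node reached from $v$. The entries therefore sum to at most $2\sum_{e\in E}c(e)$. This proves (R3).

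\begin{example}
Neither half of (R3) can be omitted. Take the cylinder with one node, so that $X=\Z$. The array $\lambda(x,y)=1$ satisfies (R1) and (R2) and has finite ranks, but its sums diverge. The array $\lambda(x,y)=\sinh^{-2}(x-y)$ has finite sums. It equals $4st/(s-t)^2$ with $s=e^{2x}$ and $t=e^{2y}$, so all its circular minors are strictly positive \cite{IM}. Its rank across the strip is therefore infinite.
\end{example}

\section{Cactus networks as linear subspaces}\label{sec:disk}
This section concerns finite networks in a disk. Section \ref{sec:medial} recalls the results of \cite{CIM,CGV,Lam} in the coordinates that we need. In Section \ref{sec:galleries} we relate ranks to strands, and in Section \ref{sec:frames} we introduce frames.

\subsection{Weighted medial graphs}\label{sec:medial}
A \defn{medial graph} $G$ is a finite collection of curves in general position in a disk, called \defn{strands}, each of which is closed or has both ends on the boundary. The $2n$ ends divide the boundary into $2n$ \defn{sites}. The complementary regions of $G$ are its \defn{chambers}. We color them in checkerboard fashion as vertex chambers and face chambers. We call $G$ \defn{lensless} if no strand is closed, no strand crosses itself, and no two strands cross twice.

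A \defn{weighted} medial graph has a positive number $c$ at each crossing. Placing a vertex in each vertex chamber and an edge of conductance $c$ through each crossing gives a network. Several sites may lie in one chamber, so this is a cactus network in the sense of \cite{Lam}.

A \defn{solution} is a real function $h$ on the chambers such that
\begin{equation}\label{eq:CR}
h(f)-h(f')=c\,\big(h(v)-h(v')\big)
\end{equation}
at each crossing, where $v,f,v',f'$ are the surrounding chambers in clockwise order and $v$ is a vertex chamber. The solutions form a vector space $\Sol(G)$, which contains the constant function $\one$. Their values on the sites form the \defn{Cauchy space} $K(G)\subset\R^{2n}$.

A solution is a harmonic function together with its conjugate, so $K(G)$ carries the same information as the response matrix $\Lambda$. For an ordinary circular planar network, $K(G)$ is defined by the equations
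\begin{equation}\label{eq:jump}
h(x^+)-h(x^-)=(\Lambda u)(x).
\end{equation}
Here $u$ is the restriction of $h$ to the nodes, and $x^-,x^+$ are the sites before and after the node $x$ in clockwise order. If the disk is cut into pieces, then $K(G)$ depends only on the Cauchy spaces of the pieces.

\begin{theorem}[{\cite{CIM,CGV}, \cite[Section 4]{Lam}}]\label{thm:known}\
\begin{enumerate}
\item A finite symmetric matrix with zero row sums and off-diagonal entries $-\lambda(x,y)$ is the response matrix of a circular planar network if and only if $\lambda$ satisfies {\rm (R2)}.
\item Every weighted medial graph has the same Cauchy space as a lensless one.
\item Let $G$ and $G'$ be lensless medial graphs which pair the $2n$ ends in the same way. For any weights on $G$ there are weights on $G'$ with $K(G')=K(G)$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) are usually stated for response matrices. They are proved by series, parallel, loop, pendant and star-triangle moves, and by deleting components disjoint from the boundary. All of these operations preserve $K(G)$.

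\begin{remark}
The equations \eqref{eq:CR} are the rows of a Kasteleyn matrix for the Temperley graph used in \cite{Lam}. Up to signs of coordinates, $K(G)$ is the orthogonal complement of Lam's point of $\Gr(n-1,2n)_{\geq 0}$; see \cite{BGKT,CGS}. To avoid tracking these signs, we prove the properties of $K(G)$ that we use.
\end{remark}

\subsection{Galleries}\label{sec:galleries}
For a chamber or site $a$, let $\varphi_a\in\Sol(G)^*$ be evaluation at $a$. A \defn{gallery} is the sequence of chambers $a=c_0,c_1,\ldots,c_d=b$ visited by a path in general position. It is \defn{taut} if the path crosses no strand twice. Define an alternating form on $\Sol(G)$, and a space of linear functionals, by
\begin{equation}\label{eq:Omega}
\Omega_{ab}:=\sum_{i=0}^{d-1}\varphi_{c_i}\wedge\varphi_{c_{i+1}},\qquad V_{ab}:=\R\varphi_a+\im\Omega_{ab},
\end{equation}
where $\im\Omega=\{\Omega(h,\cdot)\mid h\in\Sol(G)\}$. The sum around a crossing is $(\varphi_v-\varphi_{v'})\wedge(\varphi_f-\varphi_{f'})$, which vanishes by \eqref{eq:CR}. So $\Omega_{ab}$ depends only on $a$ and $b$, and $V_{ab}$ lies in the span of the functionals along any gallery from $a$ to $b$.

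For intervals of the boundary, the next lemma is the correspondence between medial pairings and positroids in \cite[Section 5]{Lam}. Closely related statements on the propagation of boundary data appear in \cite{CIM,Joh}.

\begin{lemma}\label{lem:rank}
Let $G$ be a lensless weighted medial graph with $n$ strands.
\begin{enumerate}
\item Any two chambers $a,b$ are joined by a taut gallery. The functionals along any such gallery form a basis of $V_{ab}$.
\item If the last step of a gallery crosses a strand which was crossed before, then its last functional lies in the span of the earlier ones.
\item For each chamber $p$ there is a basis of $\Sol(G)^*$, consisting of a vector $e_0$ and a vector $e_\sigma$ for each strand $\sigma$, such that for all $a$
$$
V_{pa}=\spn\big(e_0,\ e_\sigma\mid \sigma\text{ separates $p$ from $a$}\big).
$$
\item The map $\Sol(G)\to K(G)$ is an isomorphism, and $\dim K(G)=n+1$. For a solution $h$, the maximum of $|h|$ is attained at a site.
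\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that a gallery crosses $\sigma$ twice. Replace the part between two successive crossings of $\sigma$ by a path running alongside $\sigma$. A strand met by the new part crosses $\sigma$ only once, so it also meets the old part. The new gallery is thus shorter, and a shortest gallery is taut.

We prove two claims together, by induction on $n$.
\begin{enumerate}
\item[(a)] For each strand $\sigma$ and each side of it, there is a solution which vanishes on that side and is nonzero on every chamber bordering $\sigma$ from the other side.
\item[(b)] The functionals along a taut gallery are linearly independent.
\end{enumerate}
The part of $G$ on the other side of $\sigma$ is a lensless graph $G'$ with fewer strands. Its chambers bordering $\sigma$ form a taut gallery. With zeros on the chosen side, the equations \eqref{eq:CR} along $\sigma$ just prescribe nonzero ratios between consecutive values on this gallery. By (b) for $G'$, nonzero values with these ratios extend to a solution of $G'$. This gives (a). Applying (a) to the strands crossed by a taut gallery, and using $\one$, gives a triangular family of solutions. This proves (b).

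For a taut gallery, (b) shows that $\im\Omega_{ab}$ contains $\varphi_{c_1}$ and all the differences $\varphi_{c_{i+1}}-\varphi_{c_{i-1}}$. Hence $V_{ab}$ contains every $\varphi_{c_i}$.

(2) Let the last step go from $c$ to $c'$ across $\sigma$. Some earlier chamber $c''$ lies on the same side of $\sigma$ as $c'$. A taut gallery from $c'$ to $c''$ remains taut when $c$ is put in front of it. So $\varphi_{c'}\in V_{cc''}$, and $V_{cc''}$ lies in the span of the part of the given gallery between $c''$ and $c$.

(3) Let $h_\sigma$ be a solution as in (a) which vanishes on the side containing $p$. Take a gallery starting at $p$ and visiting every chamber. By (2), a solution is determined by its values at $p$ and at the $n$ chambers entered when a strand is crossed for the first time. The solutions $\one$ and $h_\sigma$ are triangular with respect to these values, so they form a basis. Let $e_0,e_\sigma$ be the dual basis. If $\sigma$ does not separate $p$ from $a$, then $h_\sigma$ vanishes along a taut gallery from $p$ to $a$. This gives one inclusion, and the dimensions agree by (1).

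(4) Apply (2) to a gallery which first runs around the boundary and then visits every chamber. This shows that a solution is determined by its values on the sites. The dimension comes from (3). Summing \eqref{eq:CR} around an interior chamber shows that its value is a positively weighted average of the values on the chambers opposite to it at its corners. Every chamber is linked to the boundary by a chain of opposite chambers, since otherwise the indicator function of the chambers linked to it would be a solution vanishing on all sites. The maximum principle follows.
\end{proof}

If $a$ and $b$ are sites, then $\Omega_{ab}$ can be computed along the boundary. So $V_{ab}\subset K^*$ depends only on $K=K(G)$, as does the number $d(a,b)=\dim V_{ab}-1$ of strands separating $a$ from $b$. For sites $a,b,a',b'$ in cyclic order, the number of strands with one end between $a$ and $b$ and the other between $a'$ and $b'$ is
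\begin{equation}\label{eq:count}
\tfrac12\big(d(a,a')+d(b,b')-d(b,a')-d(b',a)\big).
\end{equation}
Thus $K$ determines the pairing of the ends, and we may speak of the \defn{strands of $K$}.

The following is Lam's compactness theorem \cite[Section 4]{Lam} in our coordinates.

\begin{proposition}\label{prop:compact}
The Cauchy spaces in $\R^{2n}$ form a closed subset of $\Gr(n+1,2n)$.
\end{proposition}
\begin{proof}
Let $K_j\to K$. After passing to a subsequence, the $K_j$ come from a single lensless graph, and each weight converges in $[0,\infty]$. By the maximum principle, every vector of $K$ is the boundary value of a limit of solutions. At a crossing whose weight tends to $0$ this limit has equal face values, and at a crossing whose weight tends to $\infty$ it has equal vertex values. Uncross each such crossing so as to merge the two chambers concerned. The Cauchy space of the resulting weighted graph contains $K$, and it has dimension $n+1$ by Theorem \ref{thm:known}(2).
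\end{proof}

\subsection{Frames}\label{sec:frames}
Let $G$ be lensless, and let $\alpha$ be a simple arc from a site $p$ to a site $q$ which crosses no strand twice. The functionals $(\varphi_0,\ldots,\varphi_d)$ along $\alpha$ form a basis of $V_{pq}\subset K^*$. We call this basis the \defn{frame} of $\alpha$.

\begin{lemma}\label{lem:frame}
The frame depends only on $K$, $p$, $q$ and the order $\sigma_1,\ldots,\sigma_d$ in which $\alpha$ meets the strands separating $p$ from $q$.
\end{lemma}
\begin{proof}
In the basis of Lemma \ref{lem:rank}(3) we have
\begin{equation}\label{eq:flag}
F_i:=\spn(\varphi_0,\ldots,\varphi_i)=\spn(e_0,e_{\sigma_1},\ldots,e_{\sigma_i}).
\end{equation}
Let $a_j$ and $b_j$ be the sites next to the two ends of $\sigma_j$, on the side away from $p$. The strands separating $p$ from both $a_j$ and $b_j$ are $\sigma_j$ and those strands across $\alpha$ which are nested between $p$ and $\sigma_j$. The latter do not cross $\sigma_j$, so $\alpha$ meets them earlier. Hence
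$$
F_i=\R\varphi_p+\sum_{j\leq i}\big(V_{pa_j}\cap V_{pb_j}\big)
$$
depends only on the given data. Starting from $q$, the same holds for $F'_i=\spn(\varphi_i,\ldots,\varphi_d)$. Finally, $\varphi_i$ is the vector on the line $F_i\cap F_i'$ with $\varphi_i(\one)=1$.
\end{proof}

\section{Truncations of an infinite matrix}
For the rest of the paper $\lambda$ satisfies (R1)--(R3). In Section \ref{sec:short} we attach a Cauchy space to each block. In Section \ref{sec:routes} we show that its strands stabilize, and in Section \ref{sec:order} we decide how to draw them.

\subsection{Shorting}\label{sec:short}
Let $D$ be a block. We partition $X$ into finitely many cyclic intervals. Each node in $D$ is a part by itself, and the nodes beyond each outer wall form one part. For distinct parts $I,J$ put
$$
\lambda^D(I,J):=\sum_{x\in I,\ y\in J}\lambda(x,y),
$$
which is finite by (R3). By multilinearity, each circular minor of $\lambda^D$ is a sum of circular minors of $\lambda$. So Theorem \ref{thm:known}(1) provides a network in $D$ with this response, in which each outer wall counts as a single node. Let $K^D$ be its Cauchy space.

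We place all the spaces $K^D$ in one vector space. The \defn{sites} of $\tS$ are its nodes and gaps. Let $H^D$ be the space of functions $h$ on these sites which are constant on each part of the partition above, and which satisfy
\begin{equation}\label{eq:H}
h(q)-h(p)=\sum_{x\in(p,q)}\ \sum_{y\neq x}\lambda(x,y)\big(h(x)-h(y)\big)
\end{equation}
for all distinct gaps $p,q$. The corresponding sum over all pairs $x,y$ converges absolutely by (R3), and is zero by symmetry. So the values on the parts and on one gap can be chosen freely, and $\|h\|_\infty<\infty$. By \eqref{eq:jump}, restriction to the sites of $D$ identifies $H^D$ with $K^D$.

We have $H^D\subset H^{D'}$ for $D\subset D'$, and we put $H:=\bigcup_D H^D$. The group $\pi$ acts on $H$ by moving the sites. An element which reverses the orientation also changes the sign of the values on gaps.

For sites $p,q$ of $\tS$ and large $D$, compute $\Omega_{pq}$ on $H^D$ by going clockwise along $\partial D$. When consecutive nodes carry equal values, the terms of \eqref{eq:Omega} involving the gaps between them cancel. So these forms are compatible, and they define a form $\Omega_{pq}$ on $H$. As before, put $V_{pq}=\R\varphi_p+\im\Omega_{pq}\subset H^*$.

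\begin{lemma}\label{lem:V}\
\begin{enumerate}
\item Each $V_{pq}$ is finite dimensional. Given finitely many pairs $p,q$, for large $D$ restriction to $H^D$ is injective on the sum of the spaces $V_{pq}$, and maps each of them onto the corresponding space for $K^D$.
\item Let $p,q$ be gaps, and let $r$ be the rank in {\rm (R3)}. Then $\dim V_{pq}=2r+1$. Suppose that $\varphi\in V_{pq}$ vanishes on the function which is $0$ on nodes and $1$ on gaps. Then $\varphi(h)=\sum_{x\in X}\mu(x)h(x)$ for some absolutely summable $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p,q$ be gaps. A node $x$ of $D$ between them contributes $\varphi_x\wedge(\varphi_{x^+}-\varphi_{x^-})$ to $\Omega_{pq}$. Substituting \eqref{eq:jump} and using the symmetry of $\lambda$, we find
$$
\Omega_{pq}=-\sum_{x\in(p,q),\ y\in(q,p)}\lambda(x,y)\,\varphi_x\wedge\varphi_y.
$$
So $\im\Omega_{pq}$ is the direct sum of the row space and the column space of the submatrix in (R3), and its elements are summable functions on $X$. They vanish on the function which is $0$ on nodes and $1$ on gaps, whereas $\varphi_p$ does not. This proves (2).

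Replacing a gap by an adjacent node changes $\Omega_{pq}$ by a single wedge product, so every $V_{pq}$ is finite dimensional. Since $H$ is the directed union of the $H^D$, we have $\im\Omega_{pq}=\Omega_{pq}(H^D,\cdot)$ for large $D$. For the same reason, restriction to $H^D$ is eventually injective on any finite dimensional subspace of $H^*$. This proves (1).
\end{proof}

We use Lemma \ref{lem:V}(1) to identify $V_{pq}$ with its restriction to $H^D$. In particular, the number of strands of $K^D$ separating $p$ from $q$ is constant for large $D$.

\subsection{Routes}\label{sec:routes}
Place a \defn{mark} on $\partial\tS$ on each side of each node, close to it. If the node lies in $D$, then its marks are ends of strands of $K^D$. Let $\T$ be the tree of tiles and walls, with one pendant edge added for each mark. A \defn{route} is a maximal path in $\T$ without backtracking. Each of its two ends is either a mark or an end of $\T$ at infinity.

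The \defn{doors} of a block $C$ are its outer walls and its marks. A route through $C$ leaves it by two doors. For large $D$, each end of a strand of $K^D$ also selects a door of $C$, since it is either a mark of $C$ or lies beyond an outer wall of $C$.

Fix a wall $\alpha$. A \defn{strand through $\alpha$} is a strand of $K^D$ whose ends are separated by $\alpha$. Let $C$ be a block containing both tiles at $\alpha$. By \eqref{eq:count} and Lemma \ref{lem:V}, the multiset of pairs of doors of $C$ selected by the strands through $\alpha$ is constant for large $D$. These multisets have the same finite size, and they are compatible as $C$ grows. They therefore come from a unique finite multiset $\cR_\alpha$ of routes through $\alpha$. By (R1) we have $\gamma\cR_\alpha=\cR_{\gamma\alpha}$.

\begin{lemma}\label{lem:routes}\
\begin{enumerate}
\item If $\rho\in\cR_\alpha$ passes through the wall $\beta$, then $\rho\in\cR_\beta$.
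\item Distinct routes in $\cR_\alpha$ have no end in common.
\end{enumerate}
\end{lemma}
\begin{proof}
On every large block, $\rho$ selects the same doors as some strand through $\beta$, and so it agrees there with some member of $\cR_\beta$. As $\cR_\beta$ is finite, (1) follows.

Only one strand ends at a given mark. So for (2) we may suppose that $\rho,\rho'\in\cR_\alpha$ share an infinite ray. Consider the triples $(\rho,\rho',\beta)$, where $\beta$ is a wall on this ray, directed along the ray. By (1), they fall into finitely many $\pi$-orbits. Hence some $\gamma\neq1$ preserves both routes and shifts their common ray into itself. Both routes are then the union of the images of the ray under the powers of $\gamma$, so $\rho=\rho'$.
\end{proof}

A route may occur in $\cR_\alpha$ several times. This corresponds to parallel closed strands on $S$. On the cylinder such strands support the electrical $R$-matrix of \cite{LPa}, which changes conductances without changing $\lambda$. They are the reason that a limit must be taken in Section \ref{sec:limits}.

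By Lemma \ref{lem:routes}(2) there is a block $C_\alpha$ in which distinct routes of $\cR_\alpha$ have no door in common. For large $D$, each strand through $\alpha$ selects the same doors of $C_\alpha$ as exactly one route of $\cR_\alpha$, which we call its \defn{type}. Enlarging $C_\alpha$ does not change the types for large $D$. By Lemma \ref{lem:routes}(1), a strand through two given walls has the same type for both of them when $D$ is large.

\subsection{Ordering the strands along a wall}\label{sec:order}
We make two $\pi$-invariant choices: a preferred side of each wall, and a direction along each route. This is possible because $\pi$ acts freely on tiles and on walls, so that no element of $\pi$ reverses a route.

Let $\alpha$ run from the gap $p$ to the gap $q$, and let $A$ and $B$ be its sides. Order the strands through $\alpha$ by the positions of their ends on the side $A$, read from $p$ to $q$. Call this order $<_A$, and define $<_B$ in the same way. For large $D$ we combine them into an order $<_\alpha$, as follows.
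\begin{enumerate}
\item Two strands of the same type are compared using the side from which their route comes.
\item For two strands of different types, count the walls shared by their routes on each side of $\alpha$. Compare them using the side with the smaller count, or the preferred side if the counts are equal.
\end{enumerate}
To see that $<_\alpha$ is a total order, list the edges of a route going outwards from $\alpha$, alternating between the two sides and starting on the preferred one. (After a mark, fill the list with blanks.) Rule (2) is the lexicographic order on these lists, and rule (1) orders the strands within each type. Rule (2) is the familiar device of letting two curves cross in the middle of their common part.

\begin{lemma}\label{lem:draw}
Let $Q$ be a tile. For large $D$, there is a lensless weighted medial graph in $D$ with Cauchy space $K^D$, in which each wall $\alpha$ of $Q$ meets just the strands through $\alpha$, once each and in the order $<_\alpha$. The same is true for a single wall and either of the orders $<_A$, $<_B$.
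\end{lemma}
\begin{proof}
The walls of $Q$ cut $D$ into disks. Place the points where the strands cross these walls in the required orders. Inside each disk, draw the pieces of strands as chords in general position. By Theorem \ref{thm:known}(3), it is enough to show that two strands cross at most once.

If they share no wall of $Q$, then they lie together in at most one of the disks. If they share exactly one wall $\alpha$, then they cross on the side $A$ precisely when $<_\alpha$ and $<_A$ disagree on them, and similarly for $B$. By definition, $<_\alpha$ agrees with one of these two orders.

Suppose that they share two walls $\alpha$ and $\beta$. Record their relative position at four places: at their ends beyond $\alpha$, on $\alpha$, on $\beta$, and at their ends beyond $\beta$. They cross once for each change. Each of the two middle positions is copied from one of the outer positions. So more than one change requires that $\alpha$ copies from beyond $\beta$, and that $\beta$ copies from beyond $\alpha$. For strands of the same type this does not happen, because both walls copy from the same end. For strands of different types, let their routes share $k$ walls beyond $\alpha$ and $l$ walls beyond $\beta$. We would need both $l+1\leq k$ and $k+1\leq l$, which is impossible.

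For a single wall, only the first two cases occur.
\end{proof}

By Lemmas \ref{lem:frame} and \ref{lem:draw}, the orders $<_A$, $<_B$ and $<_\alpha$ determine frames
$$
\Phi^D_A,\qquad \Phi^D_B,\qquad \Phi^D_\alpha.
$$
For large $D$, all three are bases of the fixed space $V_{pq}\subset H^*$.

\section{Limits of frames}\label{sec:limits}
We prove that $\Phi_A^D$ and $\Phi_B^D$ converge in Section \ref{sec:onesided}, and deduce that $\Phi^D_\alpha$ converges in Section \ref{sec:mixed}. Sections \ref{sec:proof} and \ref{sec:cylinder} contain the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:cylinder}.

\subsection{One-sided frames}\label{sec:onesided}
Fix a wall $\alpha$ from $p$ to $q$. Put $V=V_{pq}$ and $d=\dim V-1$. Choose an inner product on $V$, and a block $D_0$ such that restriction to $H^{D_0}$ is injective on $V$. Let $\F$ be the set of $(\varphi_0,\ldots,\varphi_d)\in V^{d+1}$ such that
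$$
\varphi_0=\varphi_p,\qquad \sum_{i=0}^{d-1}\varphi_i\wedge\varphi_{i+1}=\Omega_{pq},\qquad |\varphi_i(h)|\leq\|h\|_\infty\ \text{ for all $i$ and all } h\in H^{D_0}.
$$
The set $\F$ is compact. By the first two conditions, each of its elements spans $V$, and so is a basis. Consequently there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
\|\varphi_{i+1}-\varphi_{i-1}\|\geq\delta\qquad\text{on $\F$, for } 0<i<d.
\end{equation}
By \eqref{eq:Omega} and the maximum principle, the frames $\Phi_A^D$, $\Phi_B^D$ and $\Phi^D_\alpha$ lie in $\F$ for large $D$.

Let $A$ be the side containing the nodes $(p,q)$. Suppose that an arc from $p$ to $q$ is pushed across one crossing, in the direction away from $A$. Exactly one chamber of its gallery changes, say the $i$-th. This is a face chamber when $i$ is even and a vertex chamber when $i$ is odd. By \eqref{eq:CR}, the effect on the functionals is
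\begin{equation}\label{eq:move}
\varphi_i\longmapsto\varphi_i+(-1)^i\,t\,(\varphi_{i+1}-\varphi_{i-1}),\qquad t>0,
\end{equation}
where $t=c$ for even $i$ and $t=1/c$ for odd $i$. We call \eqref{eq:move} a \defn{positive move}. It adjoins a boundary edge or a boundary spike to the network on the side $A$.

\begin{lemma}\label{lem:monotone}
For large $D$ and any block $D'\supset D$, the frame $\Phi_A^{D'}$ is obtained from $\Phi_A^D$ by a sequence of positive moves which stays in $\F$.
\end{lemma}
\begin{proof}
Take a lensless graph for $K^{D'}$ in which $\alpha$ meets the strands in the order $<_A$. The partition of $X$ for $D$ is obtained from the one for $D'$ by merging consecutive parts. To merge two consecutive nodes, we join the two strand ends between them by a cap. Doing this repeatedly gives a weighted medial graph with Cauchy space $K^D$, which need not be lensless. Each $h\in H^D$ extends to a solution of it with values $\Phi_A^{D'}(h)$ along $\alpha$. Let $G_A$ and $G_B$ be the two halves of this graph.

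The $d+1$ values along $\alpha$ are linearly independent functions of $h\in H^D$. Hence, by Lemma \ref{lem:rank}(2), no strand of $K(G_A)$ has both ends on $\alpha$. By Theorem \ref{thm:known}(2) and (3), we may replace $G_A$ by a lensless graph of the form $G_0\cup W$. Here $W$ is a reduced wiring diagram on $d$ wires, lying between $\alpha$ and a parallel arc $\alpha'$ from $p$ to $q$, and the strands of $G_0$ which end on $\alpha'$ do not cross one another.

Sweeping $\alpha'$ across $W$ gives a sequence of positive moves which ends at $\Phi_A^{D'}$. Every tuple in this sequence lies in $\F$. Indeed, the moves are invertible linear operations which preserve the first two conditions, and the third follows from the maximum principle for $G_0\cup W$.

It remains to identify the tuple along $\alpha'$. Replace $W\cup G_B$ by a lensless graph $G_1$ with the same Cauchy space. The values along $\alpha'$ are linearly independent, so no strand of $G_1$ has both ends on $\alpha'$. Two strands which pass through $\alpha'$ can cross only in $G_1$. Thus $G_0\cup G_1$ is lensless. It has Cauchy space $K^D$, and $\alpha'$ meets its strands in the order $<_A$. By Lemma \ref{lem:frame}, the tuple along $\alpha'$ is $\Phi_A^D$.
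\end{proof}

\begin{proposition}\label{prop:onesided}
The frames $\Phi_A^D$ and $\Phi_B^D$ converge in $\F$.
\end{proposition}
\begin{proof}
Define a continuous function on $\F$ by
$$
\mathcal E(\varphi_0,\ldots,\varphi_d):=\sum_{i=0}^{d-1}(-1)^i\langle\varphi_i,\varphi_{i+1}\rangle.
$$
The move \eqref{eq:move} increases $\mathcal E$ by $t\|\varphi_{i+1}-\varphi_{i-1}\|^2$, and displaces the tuple by $t\|\varphi_{i+1}-\varphi_{i-1}\|$. By \eqref{eq:delta} and Lemma \ref{lem:monotone}, for large $D$ and $D'\supset D$ we have
$$
\delta\,\|\Phi_A^{D'}-\Phi_A^D\|\leq \mathcal E(\Phi_A^{D'})-\mathcal E(\Phi_A^D).
$$
So $\mathcal E(\Phi^D_A)$ increases with $D$. It is bounded, hence convergent, and the inequality shows that $\Phi_A^D$ is Cauchy. Exchanging $p$ and $q$ gives the claim for $B$.
\end{proof}

\begin{remark}
Up to a constant, $\mathcal E$ is the power dissipated on the side $A$, summed over a fixed set of experiments. The extremal role of $\Phi^D_A$ is analogous to that of the B-basis of a totally positive space \cite{CP}, and of the available storage of a passive system \cite{Wil}.
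\end{remark}

\subsection{Invariant frames}\label{sec:mixed}
One-sided orders on different walls of a tile need not be compatible, since two walls may push the same crossing in opposite directions. The orders $<_\alpha$ are compatible by Lemma \ref{lem:draw}, and we now transfer the convergence to them.

\begin{proposition}\label{prop:converge}
For every wall $\alpha$, the frames $\Phi^D_\alpha$ converge to a basis $\Phi_\alpha$ of $V$.
\end{proposition}
\begin{proof}
Let $F_i^D$ be the span of $\varphi_0,\ldots,\varphi_i$ in the frame $\Phi^D_\alpha$. We show that each $F_i^D$ converges. By symmetry, the spans of $\varphi_i,\ldots,\varphi_d$ then converge as well. Any cluster point of $\Phi^D_\alpha$ in $\F$ is a basis having these two limiting flags and satisfying $\varphi_i(\one)=1$. There is only one such basis, so the proposition follows from the compactness of $\F$.

Rule (2) of Section \ref{sec:order} orders the distinct routes of $\cR_\alpha$, independently of $D$. Fix one of them, $\rho$. Its door in $C_\alpha$ on the side $A$ lies between two sites $a_-$ and $a_+$, where $a_-$ is the one closer to $p$. Define $b_-$ and $b_+$ on the side $B$ in the same way. A strand through $\alpha$ selects either of these doors if and only if it has type $\rho$. Consider the following subspaces, none of which depends on $D$:
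$$
U_\rho=V_{pa_+}\cap V_{pb_+},\qquad Y_\pm=V\cap V_{pa_\pm},\qquad Z_-=\R\varphi_p+\sum_{\rho'<\rho}U_{\rho'},\qquad Z_+=Z_-+U_\rho.
$$
For large $D$, they are coordinate subspaces for the basis of Lemma \ref{lem:rank}(3). Each is spanned by $e_0$ and by the $e_\sigma$ for the following strands $\sigma$ through $\alpha$.
\begin{enumerate}
\item For $U_\rho$: the strands of type $\rho$, and the strands which precede them in both $<_A$ and $<_B$. The latter also precede them in $<_\alpha$.
\item For $Y_-$: the strands which precede those of type $\rho$ in $<_A$.
\item For $Z_-$: the strands which precede those of type $\rho$ in $<_\alpha$.
\item For $Y_+$ and $Z_+$: the strands in (2) and (3) respectively, together with those of type $\rho$.
\end{enumerate}
It follows that $Y_+=Y_-+U_\rho$ and that $U_\rho\cap Y_-=U_\rho\cap Z_-$. We obtain an isomorphism, independent of $D$,
$$
\theta:\ Y_+/Y_-\ \simeq\ U_\rho/(U_\rho\cap Y_-)\ \simeq\ Z_+/Z_-.
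$$

Suppose that $\rho$ comes from the side $A$. (Otherwise exchange the sides.) Then $<_\alpha$ and $<_A$ agree on the strands of type $\rho$. By \eqref{eq:flag}, the map $\theta$ carries the part of the flag of $\Phi_A^D$ between $Y_-$ and $Y_+$ to the part of the flag of $\Phi^D_\alpha$ between $Z_-$ and $Z_+$. The former converges by Proposition \ref{prop:onesided}, and hence so does the latter. As $\rho$ varies, these parts include every $F^D_i$ with $i>0$, and $F_0^D=\R\varphi_p$.
\end{proof}

The construction of $\Phi^D_\alpha$ commutes with the action of $\pi$, and $\pi$ permutes the directed set of blocks. Therefore the limits are invariant: the values $\Phi_{\gamma\alpha}(\gamma h)$ along $\gamma\alpha$ are the values $\Phi_\alpha(h)$ along $\alpha$, transported by $\gamma$. As always, the face values change sign if $\gamma$ reverses the orientation. By the maximum principle, all these values are at most $\|h\|_\infty$ in absolute value.

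\subsection{Proof of the sufficiency part of Theorem \ref{thm:main}}\label{sec:proof}Fix a tile $Q$. For large $D$, restrict the graph of Lemma \ref{lem:draw} to $Q$. The restriction has $2n$ ends at marks, and by Lemma \ref{lem:V}(2) it has $2r_b$ ends on each of the two walls of $Q$ lying over the $b$-th arc. So its Cauchy space $K_Q^D$ is a point of $\Gr(N+1,2N)$.

For $h\in H^D$, the space $K_Q^D$ contains the vector which is given by $h$ on $\partial\tS$ and by $\Phi^D_\alpha(h)$ on each wall $\alpha$ of $Q$. Take an increasing sequence of blocks exhausting $\tS$, along which $K_Q^D$ converges. By Proposition \ref{prop:compact} and Theorem \ref{thm:known}(2), the limit is $K(G_Q)$ for a lensless weighted medial graph $G_Q$. This graph has at most $\binom N2$ crossings. By Proposition \ref{prop:converge}, for every $h\in H$ the space $K(G_Q)$ contains the vector given by $h$ on $\partial\tS$ and by $\Phi_\alpha(h)$ on the walls.

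Arrange the ends of $G_Q$ so that they match on identified walls, and put the translate $\gamma G_Q$ in each tile $\gamma Q$. This gives a $\pi$-invariant weighted medial graph $\tilde G$ on $\tS$. Since the frames are invariant, each $h\in H$ determines a solution in every tile, and these solutions agree along the walls. Thus $h$ extends to a solution $\hat h$ of \eqref{eq:CR} on $\tilde G$. By the maximum principle in each tile, $|\hat h|\leq\|h\|_\infty$.

Two degenerations must be excluded. First, no chamber contains two nodes, because the elements of $H$ separate the nodes. Second, no vertex chamber $v$ is fixed by an element $\gamma\neq1$ of $\pi$. Such a chamber would meet a wall $\alpha$, so $h\mapsto\hat h(v)$ would be a member $\varphi$ of $\Phi_\alpha$. Being a limit of evaluations at vertex chambers, $\varphi$ vanishes on the function which is $0$ on nodes and $1$ on gaps, and $\varphi(\one)=1$. Lemma \ref{lem:V}(2) then gives
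$$
\varphi(h)=\sum_{x\in X}\mu(x)h(x),\qquad \sum_x|\mu(x)|<\infty,\qquad \sum_x\mu(x)=1.
$$
By invariance of the frames, $\mu$ is constant on the orbits of $\gamma$. These orbits are infinite, so $\mu=0$, a contradiction.

Now place a vertex in each vertex chamber, using the node if the chamber contains one, and draw an edge through each crossing. Since vertex chambers have trivial stabilizers, this can be done $\pi$-equivariantly, and the result is the lift of a finite graph embedded in $S$. Delete its components which contain no node, and call the resulting network $\Gamma$. It has at most $\binom N2$ edges.

Let $x$ be a node, and choose $h\in H$ which is $1$ at $x$ and $0$ at all other nodes. Sum \eqref{eq:CR} over the corners of a vertex chamber. If the chamber contains no node, the face values cancel, so $\hat h$ is harmonic at the corresponding vertex. If it contains the node $y\neq x$, we find that the current entering the network at $y$ is $h(y^+)-h(y^-)$. By \eqref{eq:H}, this equals $-\lambda(x,y)$. Since $\hat h$ is bounded, it is the harmonic extension used in Section \ref{sec:necessity}. Therefore $\lambda_\Gamma=\lambda$, and Theorem \ref{thm:main} is proved. \qed

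\subsection{The cylinder}\label{sec:cylinder}
\begin{proof}[Proof of Corollary \ref{cor:cylinder}]
Condition (2) expresses the symmetry in (R1) and the definition of the diagonal entries, and condition (3) is (R2). It remains to compare (1) with (R3).

If one of the sets $(p,q)$, $(q,p)$ is finite, then (R3) only asks that the rows of $\lambda$ be summable. Otherwise, up to transposition and finitely many rows and columns, the submatrix in (R3) consists of the $n^2$ Hankel matrices
$$
\big(\lambda(x_i,\gamma^{a+b}x_j)\big)_{a\geq0,\ b\geq1}.
$$
By Kronecker's theorem, these have finite rank if and only if the series $\sum_{k\geq1}\lambda(x_i,\gamma^kx_j)z^k$ are rational. The coefficients of a rational series are summable if and only if it has no poles in $|z|\leq1$. In that case they decay exponentially, and the entries of the Hankel matrix have finite sum. The negative powers of $z$ are handled by symmetry, and partial fractions then show that (R3) is equivalent to (1). The first claim now follows from Theorem \ref{thm:main}.

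Suppose that the numerators and denominators of the entries of $L(z)$ have bounded degree. Then the Hankel ranks are bounded, and so is $N$. Hence Section \ref{sec:proof} uses only finitely many unweighted graphs $G_Q$. For each of them, $L(z)$ is the Schur complement of a Laplacian in which an edge crossing the cutting arc is weighted by $z^{\pm1}$. It is thus a rational function of $z$ and the conductances. The last claim follows from the Tarski--Seidenberg theorem.
\end{proof}

\begin{thebibliography}{XXXX}
\bibitem[ASW]{ASW} {\sc M.~Aissen, I.J.~Schoenberg, and A.M.~Whitney:}
On the generating functions of totally positive sequences I, J. Analyse Math. 2 (1952), 93--103.
\bibitem[BGKT]{BGKT} {\sc B.~Bychkov, V.~Gorbounov, A.~Kazakov, and D.~Talalaev:}
Electrical networks, Lagrangian Grassmannians and symplectic groups, arXiv:2109.13952.
\bibitem[CP]{CP} {\sc J.M.~Carnicer and J.M.~Pe\~na:}
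Totally positive bases for shape preserving curve design and optimality of B-splines, Comput. Aided Geom. Design 11 (1994), 633--654.
\bibitem[CGS]{CGS} {\sc S.~Chepuri, T.~George, and D.E.~Speyer:}
Electrical networks and Lagrangian Grassmannians, arXiv:2106.15418.
\bibitem[CGV]{CGV} {\sc Y.~Colin de Verdi\`ere, I.~Gitler, and D.~Vertigan:}
R\'eseaux \'electriques planaires II, Comment. Math. Helv. 71 (1996), 144--167.
\bibitem[CIM]{CIM} {\sc E.B.~Curtis, D.~Ingerman, and J.A.~Morrow:}
Circular planar graphs and resistor networks, Linear Algebra Appl. 283 (1998), 115--150.
\bibitem[IM]{IM} {\sc D.~Ingerman and J.A.~Morrow:}
On a characterization of the kernel of the Dirichlet-to-Neumann map for a planar region, SIAM J. Math. Anal. 29 (1998), 106--115.
\bibitem[Joh]{Joh} {\sc W.~Johnson:}
Circular planar resistor networks with nonlinear and signed conductors, arXiv:1203.4045.
\bibitem[Ken]{Ken} {\sc R.~Kenyon:}
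The Laplacian on planar graphs and graphs on surfaces, Current Developments in Mathematics 2011, 1--55, Int. Press, 2012.
\bibitem[Lam]{Lam} {\sc T.~Lam:}
Electroid varieties and a compactification of the space of electrical networks, Adv. Math. 338 (2018), 549--600.
\bibitem[LP12a]{LPa} {\sc T.~Lam and P.~Pylyavskyy:}
Inverse problem in cylindrical electrical networks, SIAM J. Appl. Math. 72 (2012), 767--788.
\bibitem[LP12b]{LPb} {\sc T.~Lam and P.~Pylyavskyy:}
Total positivity in loop groups I: whirls and curls, Adv. Math. 230 (2012), 1222--1271.
\bibitem[LP13]{LPc} {\sc T.~Lam and P.~Pylyavskyy:}
Crystals and total positivity on orientable surfaces, Selecta Math. 19 (2013), 173--235.
\bibitem[Wil]{Wil} {\sc J.C.~Willems:}
Dissipative dynamical systems II: linear systems with quadratic supply rates, Arch. Rational Mech. Anal. 45 (1972), 352--393.
\end{thebibliography}
\end{document}
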